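\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\parskip \smallskipamount
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\def\P{\mathbf{P}}
\def\E{\mathbf{E}}
\def\SS{\mathcal{S}}
\def\MM{\mathcal{M}}
\def\KK{\mathcal{K}}
\def\GG{\mathcal{G}}
\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}
\newcommand{\1}{\mathbf{1}}
\newcommand{\oo}[1]{\overline{#1}}

\title{On the Exact Range of the Principle of the Single Big Jump under Dependence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{quotation}\small
Three classical theorems on independent subexponential random variables describe the tails of finite sums, of random sums, and of the supremum of a random walk with negative drift. For each theorem we find necessary and sufficient conditions under which a dependence structure preserves it for every subexponential marginal distribution. For finite sums the condition is that joint upper tail probabilities be bounded by a constant times the product of the marginal ones. For random sums and for the upper bound on the supremum, the conditions are bounds on product moments. These three results allow arbitrary dependence. For stationary sequences we also characterise the exact Pakes--Veraverbeke asymptotics.
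\end{quotation}

\section{Introduction}

Let $X_1,X_2,\ldots$ be non-negative random variables with common subexponential distribution $F$, and let $S_n=X_1+\cdots+X_n$. If the summands are independent, then a high level is reached through one large summand. In insurance and queueing, this \textit{principle of the single big jump} is mostly used through three formulae:
\begin{align}
\P(S_n>x)&\sim n\oo F(x),\label{I}\\
\P(S_\tau>x)&\sim \E\tau\,\oo F(x),\label{II}\\
\P\Big(\sup_{n\ge0}(S_n-cn)>x\Big)&\sim\frac1{c-\mu}\int_x^\infty\oo F(t)\,dt.\label{III}
\end{align}
The first is due to Chistyakov \cite{Ch}. The second, for an independent light-tailed $\tau$, rests on Kesten's bound. The third is the theorem of Pakes and Veraverbeke \cite{Pa,Ve,EV}; there $c$ exceeds the mean $\mu$ of $F$, and it is the integrated tail that is assumed subexponential.

Foss and Richards \cite{FR} asked how much dependence the principle can survive. They gave sufficient conditions for \eqref{I} and \eqref{II} for conditionally independent summands. Albrecher, Asmussen and Kortschak \cite{AAK} had earlier studied the effect of the copula on \eqref{I}. The other main approach that covers the whole subexponential class bounds the conditional tail of a summand given the \emph{values} of other summands; see Ko and Tang \cite{KT}, Geluk and Tang \cite{GT} and \cite{JGW,YY}. A recent comparison of the two approaches is in \cite{KPX}. The results known to us that use only joint tail probabilities restrict $F$, for instance to dominatedly varying tails \cite{CY,GT,WWG} or to a Gumbel domain of attraction \cite{MR}. Versions of \eqref{III} are known for particular models, such as regenerative and modulated walks \cite{ASS,FKoZ} and linear processes with regularly varying noise \cite{MS}. As far as we know, no condition has been shown to be both necessary and sufficient for any of the three formulae to hold throughout the subexponential class.

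We give such conditions for all three. We fix the joint law of the underlying uniform random variables, without any structural assumption, and ask whether the formula holds for \emph{every} admissible $F$.

For \eqref{I} the answer is that the survival copula must be bounded by a multiple of the product copula. This is the upper half of the extended negative dependence of Liu \cite{Liu}, also known as wide upper orthant dependence \cite{WWG}. The answers for \eqref{II} and for the upper bound in \eqref{III} concern the growth in $n$ of a family of product moments. Each of these three results is a dichotomy: if the condition fails, then for some strong subexponential $F$ even the order of magnitude is wrong. For stationary sequences, one further condition on pairs is necessary and sufficient for \eqref{III} itself.

The conditions are easy to verify in standard cases. Thus, for every admissible $F$, negative upper orthant dependence gives \eqref{I}, \eqref{II} and the upper bound in \eqref{III}. Stationary $\psi$-mixing with $\psi(1)<\infty$ gives all three formulae, with no mixing rate. On the other hand, a stationary Gaussian copula with negative, geometrically decaying correlations can violate \eqref{III}. For one particular $F$, more dependence may be tolerated than our conditions allow, as the lognormal example of \cite{FR} shows. We do not treat that question.

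There are two main tools. One is an inequality that turns bounds on product moments into bounds for increasing events, at the price of a constant factor per large summand. The other is a construction of strong subexponential distributions from a sequence of light-tailed pieces. It turns any failure of a moment bound into a counterexample.

Section 2 contains the conditions, the theorems and the proofs of sufficiency. Section 3 contains the construction and the proofs of necessity. Examples are in Section 4, and real-valued summands in Section 5. Notation, and the classical facts (F1)--(F4) that we use, are listed in Section 6.

\section{Main Definitions, Results and Proofs}

Let $U_1,U_2,\ldots$ be uniformly distributed on $(0,1)$, with an arbitrary joint law. For a distribution $F$ on $[0,\infty)$ put
\[q_F(u)=\inf\{x\ge0:\oo F(x)\le u\},\qquad X_i=q_F(U_i).\]
Then $X_i>x$ if and only if $U_i<\oo F(x)$. We write
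\[J_F(x)=\int_x^\infty\oo F(t)\,dt,\qquad \mu=\mu_F=J_F(0),\qquad W_c=\sup_{n\ge0}(S_n-cn).\]
The classes $\SS$ (subexponential), $\SS_I$ (subexponential integrated tail) and $\SS^*\subset\SS\cap\SS_I$ (strong subexponential) are defined in Section 6.

Let $\MM$ be the set of non-increasing integrable functions $\phi:(0,1)\to[0,\infty)$. For $\phi\in\MM$ put
\[\|\phi\|=\int_0^1\phi(u)\,du,\qquad \Pi_n(\phi)=\E\prod_{i=1}^n(1+\phi(U_i)).\]
Below, $f,\phi,\chi$ denote elements of $\MM$. We consider the following conditions, the first of which refers to a given $n$.

\begin{enumerate}
\item[(C1)] $\displaystyle M_n:=\sup_{0<u_1,\ldots,u_n\le1}\frac{\P(U_1<u_1,\ldots,U_n<u_n)}{u_1\cdots u_n}<\infty$.
\item[(C2)] For every $\epsilon>0$ there are $\delta>0$ and $C<\infty$ such that
\[\Pi_n(\phi)\le Ce^{\epsilon n}\quad\text{for all }n\ge1,\ \|\phi\|\le\delta.\]
\item[(C3)] For every bounded $f$ and every $b>\|f\|$ there are $\delta>0$ and $C<\infty$ such that
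\[\Pi_n(\theta(f+\phi))\le Ce^{\theta bn}\quad\text{for all }n\ge1,\ 0<\theta\le\delta,\ \|\phi\|\le\delta.\]
\item[(C4)] For every $u\in(0,1)$, as $n\to\infty$ and $nv\to0$,
\[r_n(u,v):=\frac1n\sum_{i<n}\P(U_i<u\mid U_n<v)\to u.\]
\end{enumerate}

\begin{remark}\label{rep}
Every sequence with common distribution $F$ has the above form. Take $U_i=\oo F(X_i)+U_i^*F(\{X_i\})$, where the $U_i^*$ are i.i.d.\ uniform and independent of the sequence. The conditional probability of $\{U_i<u\}$ given the sequence is then a non-decreasing function of $X_i$ with mean $u$. Consequently the bound
\[\P(X_1>x_1,\ldots,X_n>x_n)\le M\,\oo F(x_1)\cdots\oo F(x_n)\quad\text{for all real }x_i\]
gives $M_n\le M$. The regression condition of \cite{GT} implies a bound of this kind.
\end{remark}

\begin{remark}\label{equiv}
Each element of $\MM$ is almost everywhere a mixture of indicators $\1_{(0,u)}$. Hence
\begin{equation}\label{PiM}
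\Pi_n(\phi)\le M_n(1+\|\phi\|)^n.
\end{equation}
Conversely, the choice $\phi=n^{-1}\sum_iu_i^{-1}\1_{(0,u_i)}$ gives $M_n\le n^n\sup_{\|\phi\|\le1}\Pi_n(\phi)$. Also $\Pi_n(t\phi)\ge t^n\Pi_n(\phi)$ for $0<t\le1$. So (C2) implies (C1) for every $n$. Taking $f=0$ shows that (C3) implies (C2).
\end{remark}

Our results are as follows.

\begin{theorem}\label{T1}
For each $n\ge2$ the following are equivalent.
\begin{enumerate}
\item[(i)] Condition (C1) holds.
\item[(ii)] $\P(S_n>x)\sim\P(\max_{i\le n}X_i>x)\sim n\oo F(x)$ for every $F\in\SS$.
\item[(iii)] $\P(S_n>x)=O(\oo F(x))$ for every $F\in\SS^*$.
\end{enumerate}
\end{theorem}

In the next theorem $\tau$ is a counting random variable, independent of $(U_i)$, with $\E\tau>0$.

\begin{theorem}\label{T2}
The following are equivalent.
\begin{enumerate}
\item[(i)] Condition (C2) holds.
\item[(ii)] For every $F\in\SS$ and $\epsilon>0$ there is $V<\infty$ such that $\P(S_n>x)\le Ve^{\epsilon n}\oo F(x)$ for all $n\ge1$ and $x\ge0$.
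\item[(iii)] $\P(S_\tau>x)\sim\E\tau\,\oo F(x)$ for every $F\in\SS$ and every $\tau$ such that $\E e^{\gamma\tau}<\infty$ for some $\gamma>0$.
\item[(iv)] $\P(S_\tau>x)=O(\oo F(x))$ for every $F\in\SS^*$ and every geometric $\tau$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{T3}
The following are equivalent.
\begin{enumerate}
\item[(i)] Condition (C3) holds.
\item[(ii)] $\limsup_{x\to\infty}\P(W_c>x)/J_F(x)\le1/(c-\mu)$ for every $F\in\SS_I$ and $c>\mu$.
\item[(iii)] $\P(W_c>x)=O(J_F(x))$ for every $F\in\SS^*$ and $c>\mu$.
\end{enumerate}
When they hold, the level is crossed by a single big jump: for $F\in\SS_I$ and $0<a<c-\mu$,
\begin{equation}\label{SBJ}
\P\Big(\exists m:\ S_m>x+cm,\ \max_{i\le m}X_i\le x+am\Big)=o(J_F(x)).
\end{equation}
\end{theorem}

\begin{theorem}\label{T4}
Let $(U_i)$ be stationary. Then $\P(W_c>x)\sim J_F(x)/(c-\mu)$ for every $F\in\SS_I$ and every $c>\mu$ if and only if (C3) and (C4) hold.
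\end{theorem}

We turn to the proofs of sufficiency. Call $A\subset(0,1)^k$ \emph{decreasing} if it contains, with any of its points, all coordinatewise smaller points of $(0,1)^k$.

\begin{lemma}\label{comp}
Let $\Gamma$ be an event, $n\ge1$, $\rho>0$ and $B<\infty$. Suppose that
\begin{equation}\label{hyp}
\E\Big(\1(\Gamma)\prod_{i=1}^n(1+\phi(U_i))\Big)\le B\quad\text{whenever }\|\phi\|\le\rho.
\end{equation}
Let $1\le k\le n$, and let $(i_1,\ldots,i_k)$ range over the ordered $k$-tuples of distinct indices in $\{1,\ldots,n\}$.
\begin{enumerate}
\item[(a)] For all $v_1,\ldots,v_k>0$,
\[\sum_{(i_1,\ldots,i_k)}\P(\Gamma,\,U_{i_1}<v_1,\ldots,U_{i_k}<v_k)\le B(k/\rho)^kv_1\cdots v_k.\]
\item[(b)] If $A\subset(0,1)^k$ is a symmetric decreasing Borel set, then
\[\P\big(\Gamma,\ (U_{i_1},\ldots,U_{i_k})\in A\text{ for some }(i_1,\ldots,i_k)\big)\le B(e^2/\rho)^k|A|.\]
\end{enumerate}
\end{lemma}

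\begin{proof}
For (a) we may assume that all $v_j\le1$. Take $\phi=(\rho/k)\sum_jv_j^{-1}\1_{(0,v_j)}$, so that $\|\phi\|=\rho$. Expanding the product and discarding non-negative terms, we get
\[\prod_{i=1}^n(1+\phi(U_i))\ge\sum_{(i_1,\ldots,i_k)}\prod_{j=1}^k\frac{\rho}{kv_j}\1(U_{i_j}<v_j).\]
Now use \eqref{hyp}.

For (b), define the measure $\Lambda(\cdot)=\sum_{(i_1,\ldots,i_k)}\P(\Gamma,(U_{i_1},\ldots,U_{i_k})\in\cdot)$. If $u\in A$, then the box $\prod_j(u_j/e,u_j)$ lies in $A$ and has mass one under $dv/(v_1\cdots v_k)$. By Fubini's theorem and (a),
\[\Lambda(A)\le\int_A\Lambda\{u:u_j<ev_j\text{ for all }j\}\,\frac{dv}{v_1\cdots v_k}\le B(ek/\rho)^k|A|.\]
On the event in (b), at least $k!$ tuples fall in $A$. Divide by $k!$ and use $k^k\le e^kk!$.
\end{proof}

\begin{lemma}\label{kes}
For $F\in\SS$ and $\rho,\epsilon>0$ there is $V=V(F,\rho,\epsilon)$ such that \eqref{hyp} implies
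\[\P(\Gamma,S_n>x)\le VBe^{\epsilon n}\oo F(x)\quad\text{for all }x\ge0.\]
\end{lemma}

\begin{proof}
Let $h>0$ and $p=\oo F(h)$. Let $F_h\in\SS$ have tail $\min(1,\oo F/p)$, and let $\xi$ be the number of $i\le n$ with $U_i<p$. The other summands are at most $h$. Lemma \ref{comp}(b), with $A=\{v\in(0,p)^k:\sum_jq_F(v_j)>x-nh\}$, gives
\begin{equation}\label{kj}
\P(\Gamma,S_n>x,\xi=k)\le B(e^2p/\rho)^k\,\oo{F_h^{*k}}(x-nh).
\end{equation}
This holds for $k=0$ too, because $\P(\Gamma)\le B$.

Choose $h$ with $4e^2p\le\rho$. By Kesten's bound for independent summands, $\oo{F_h^{*k}}(y)\le V_12^k\oo F(y)$ for all $k\ge0$ and all real $y$. Summing \eqref{kj} over $k$ gives the bound $2V_1B\oo F(x-nh)$. Finally $\oo F(x-nh)\le V_2e^{\epsilon n}\oo F(x)$ by (F1).
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}, (i)$\Rightarrow$(ii)$\Rightarrow$(iii)]
For $i\ne j$ we have $\P(X_i>x,X_j>x)\le M_n\oo F(x)^2$. Hence $\P(S_n>x)\ge\P(\max_iX_i>x)\sim n\oo F(x)$.

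By \eqref{PiM}, condition \eqref{hyp} holds with $\Gamma=\Omega$, $\rho=1$ and $B=2^nM_n$. If $S_n>x$ and $\xi\le1$, then $\max_iX_i>x-nh$. For $k\ge2$ we use \eqref{kj} together with $\oo{F_h^{*k}}(x-nh)\sim k\oo F(x)/p$. This gives
\[\limsup_{x\to\infty}\frac{\P(S_n>x)}{\oo F(x)}\le n+B\sum_{k=2}^nke^{2k}p^{k-1}.\]
Letting $h\to\infty$ proves (ii). Statement (iii) follows since $\SS^*\subset\SS$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}, (i)$\Rightarrow$(ii)$\Rightarrow$(iii)$\Rightarrow$(iv)]
Lemma \ref{kes} with $\Gamma=\Omega$, $\rho=\delta$ and $B=Ce^{\epsilon n}$ gives (ii), with $2\epsilon$ in place of $\epsilon$. Statement (ii) implies Theorem \ref{T1}(iii), and hence \eqref{I}, for every $n$. (This uses the converse part of Theorem \ref{T1}, which is proved independently in Section 3.) Dominated convergence now gives (iii), and (iv) is a special case.
\end{proof}

For the supremum we need some consequences of (C3). Stationary sequences are taken to be indexed by all the integers.

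\begin{lemma}\label{cons}
Assume (C3).
\begin{enumerate}
\item[(a)] There are $C_0,\delta_0>0$ such that $\Pi_n(\phi)\le C_0e^k$ whenever $1\le k\le n$ and $\|\phi\|\le\delta_0^2k/n$.
\item[(b)] Let $f$ be bounded, $\epsilon>0$ and $\Gamma_n=\{\sum_{i\le n}f(U_i)>(\|f\|+\epsilon)n\}$. There are $C,\gamma,\rho>0$ such that, for every $n$, \eqref{hyp} holds with $\Gamma=\Gamma_n$ and $B=Ce^{-\gamma n}$. Moreover $\sup_v\P(\Gamma_n\mid U_n<v)\to0$.
\item[(c)] If $(U_i)$ is stationary, there is $D<\infty$ such that, for all $n,u,v$,
\[\sum_{0<|d|\le n}\P(U_0<v,U_d<u)\le Dnuv.\]
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $C_0$ and $\delta_0\le1$ be the constants in (C3) for $f=0$ and $b=1$. Take $\theta=\delta_0k/n$.

(b) Let $C,\delta$ correspond to $f$ and $b=\|f\|+\epsilon/2$, and put $L=\sup f$. Fix $\theta\le\delta$ so small that $e^{\theta f}\le1+\theta(f+\delta/2)$, and put $\rho=\theta\delta e^{-\theta L}/2$. If $\|\phi\|\le\rho$, then
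\[e^{\theta f}(1+\phi)\le1+\theta(f+\chi),\qquad\text{where }\chi=\delta/2+e^{\theta L}\phi/\theta\text{ and }\|\chi\|\le\delta.\]
So the left side of \eqref{hyp} is at most $e^{-\theta(\|f\|+\epsilon)n}Ce^{\theta bn}=Ce^{-\theta\epsilon n/2}$. The last assertion follows from Lemma \ref{comp}(a) with $k=1$.

(c) Apply part (a) and Lemma \ref{comp}(a), with $k=2$, to $U_1,\ldots,U_{2n}$. The sum over ordered pairs is at most $4C_0e^2\delta_0^{-4}n^2uv$. Each lag $d$ with $0<|d|\le n$ occurs in it at least $n$ times.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}, (i)$\Rightarrow$\eqref{SBJ}$\Rightarrow$(ii)$\Rightarrow$(iii)]
Write $J=J_F$. Relation \eqref{SBJ} gives
\[\P(W_c>x)\le\sum_{i\ge1}\oo F(x+ai)+o(J(x))\le(1/a+o(1))J(x).\]
Letting $a\uparrow c-\mu$ gives (ii), and hence (iii). It remains to prove \eqref{SBJ}.

Put $\epsilon=(c-\mu-a)/3$ and $D_0=e^4/\delta_0^2$, and fix $K\ge2D_0$. Split $q_F=f+y$, where $f=\min(q_F,h)$. Take $h$ so large that
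\[K\|y\|\le\min(\epsilon,a/2).\]
Let $Y_i=y(U_i)$, and let $\Gamma_m$ be as in Lemma \ref{cons}(b).

\emph{Step 1: the truncated parts.} We show that
\begin{equation}\label{bulk}
\sum_{m\ge1}\P(\Gamma_m,S_m>x)=o(J(x)).
\end{equation}
For $R\ge1$ let $H_R$ have tail $\min(1,R^{-1}\int_{x-R}^\infty\oo F(t)\,dt)$ for $x\ge0$. This tail dominates $\oo F$ and is equivalent to $J/R$. So $H_R\in\SS$ and $X_i\le q_{H_R}(U_i)$. Theorem \ref{T1} gives $\limsup\P(S_m>x)/J(x)\le m/R$ for every $R$, so each term of \eqref{bulk} is $o(J(x))$. By Lemma \ref{cons}(b) and Lemma \ref{kes} applied to $H_1$, the $m$th term is at most $VCe^{-\gamma m/2}\oo{H_1}(x)$. Dominated convergence proves \eqref{bulk}.

\emph{Step 2: averaging over time.} Suppose that the event in \eqref{SBJ} occurs with some $m$ for which $\Gamma_m$ does not occur. Then
\[\sum_{i\le m}Y_i>x+(a+2\epsilon)m,\qquad\max_{i\le m}Y_i\le x+am.\]
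Put $x_n=x+an$ and $\lambda=(a+2\epsilon)/(a+\epsilon)$. For each $n\in[m,\lambda m]$ the event
\[\Delta_n=\Big\{\exists I\subset\{1,\ldots,n\}:\ \sum_{i\in I}Y_i>x_n+\epsilon n,\ \max_{i\in I}Y_i\le x_n\Big\}\]
then occurs. Since $\sum_{m\le n\le\lambda m}1/n\ge\log\lambda$, the probability in \eqref{SBJ} is at most
\begin{equation}\label{avg}
o(J(x))+\frac1{\log\lambda}\sum_{n\ge1}\frac{\P(\Delta_n)}n.
\end{equation}

\emph{Step 3: comparison with an independent sequence.} We cover $\Delta_n$ by events that involve only the largest terms, in the spirit of the covers used for selector processes (see \cite{PP}). On $\Delta_n$, list the $U_i$ with $i\in I$ as $u_1\le u_2\le\cdots$. Let $k$ be the largest index with $u_k<k/(Kn)$, or $k=0$ if there is none. Then
\[\sum_{j>k}y(u_j)\le\sum_{j=1}^ny\Big(\frac j{Kn}\Big)\le Kn\|y\|\le\epsilon n.\]
So $\sum_{j\le k}y(u_j)>x_n$. No single term exceeds $x_n$, so $k\ge2$. Thus $(u_1,\ldots,u_k)$ lies in the symmetric decreasing set
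\[A_k=\Big\{v\in(0,k/(Kn))^k:\ \sum_jy(v_j)>x_n\Big\}.\]
Lemmas \ref{comp}(b) and \ref{cons}(a) give
\[\P(\Delta_n)\le C_0\sum_{k=2}^n\Big(\frac{e^3n}{\delta_0^2k}\Big)^k|A_k|.\]

Let $U_i^*$ be i.i.d.\ uniform, and put $S_n^*=\sum_{i\le n}y(U_i^*/K)$. Considering only the event that exactly $k$ of $U_1^*,\ldots,U_n^*$ are smaller than $k/n$, we get
\[\P(S_n^*>x_n)\ge\binom nkK^k|A_k|\Big(1-\frac kn\Big)^{n-k}\ge\Big(\frac{Kn}{ek}\Big)^k|A_k|.\]
Therefore
\begin{equation}\label{dimfree}
\P(\Delta_n)\le C_0\sum_{k\ge2}(D_0/K)^k\,\P(S_n^*>x_n)\le\frac{2C_0D_0^2}{K^2}\,\P(S_n^*-an>x).
\end{equation}

\emph{Step 4: summation.} The increments of $S_n^*$ have tail $\min(1,K\oo F(t+h))$ for $t\ge0$. Their mean is at most $K\|y\|\le a/2$. Put $\nu(x)=\sum_nn^{-1}\P(S_n^*-an>x)$. By (F4) and then (F3),
\[1-e^{-\nu(x)}\le\P\Big(\sup_n(S_n^*-an)>x\Big)\le(2K/a+o(1))J(x).\]
Hence $\nu(x)\le(2K/a+o(1))J(x)$. By \eqref{avg} and \eqref{dimfree}, the probability in \eqref{SBJ}, divided by $J(x)$, has upper limit at most $4C_0D_0^2/(Ka\log\lambda)$. The constants $C_0,D_0,\lambda$ do not depend on $K$. Letting $K\to\infty$ completes the proof.
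\end{proof}

\begin{proof}[Proof of Theorem \ref{T4}, sufficiency]
By Theorem \ref{T3}, only the lower bound is needed. Fix $\epsilon>0$. Choose $f\le q_F$, a finite positive combination of indicators $\1_{(0,u)}$ with $u<1$, such that $\|f\|>\mu-\epsilon$. Put $Z_n=n^{-1}\sum_{i<n}f(U_i)$.

Condition on $\{U_n<v\}$, and let $n\to\infty$ and $nv\to0$. The mean of $Z_n$ tends to $\|f\|$ by (C4). The mean of $(Z_n-\|f\|)^+$ tends to zero by Lemma \ref{cons}(b) and boundedness. So $Z_n\to\|f\|$ in conditional probability.

Put $b=c-\mu+2\epsilon$, $v_n=\oo F(x+bn)$ and $Q_n=\{U_n<v_n,\ Z_n>\mu-2\epsilon\}$. On $Q_n$ we have $S_n>x+cn$. Also $nv_n\le\sum_jv_j\le J_F(x)/b\to0$. So for some $n_0$ and all large $x$,
\[\sum_n\P(Q_n)\ge(1-\epsilon)\sum_{n\ge n_0}v_n\sim(1-\epsilon)J_F(x)/b.\]
Group the lags $j-i$ into blocks $[2^r,2^{r+1})$. Since $v_n$ is non-increasing, Lemma \ref{cons}(c) gives
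\[\sum_{i<j}\P(Q_i\cap Q_j)\le D\sum_iv_i\sum_{r\ge0}2^{r+1}v_{2^r}\le4D\Big(\sum_iv_i\Big)^2=o(J_F(x)).\]
Apply Bonferroni's inequality and let $\epsilon\to0$.
\end{proof}

\section{A Class of Test Distributions}

To prove necessity we need distributions in $\SS^*$ that imitate prescribed light tails on a sequence of scales. For a function $g\ge0$ on $[0,\infty)$ put
\[L_\theta(g)=\int_0^\infty e^{\theta x}g(x)\,dx,\]
and let $g*h$ denote the convolution of functions on $[0,\infty)$. Let $\KK_\kappa$ be the class of positive non-increasing $g$ for which $e^{\kappa x}g(x)$ is non-decreasing. Such a function is continuous and satisfies $g(0)\le\kappa L_0(g)$.

\begin{lemma}\label{block}
Let $0<\theta<\kappa$, $w\in\KK_\kappa$ and $\eta=L_\theta(w)\le1/64$. Then there is $g\in\KK_\kappa$ such that
\[g\ge w,\qquad g*g\le\eta^{1/2}g,\qquad L_\theta(g-w)\le8\eta^{3/2}\le\eta.\]
\end{lemma}

\begin{proof}
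For $g\in\KK_\kappa$ with $L_\theta(g)<\infty$, put $Tg(x)=\sup_{t\ge0}(g*g)(x+t)$. A convolution of two non-negative non-decreasing functions is non-decreasing. Hence $e^{\kappa x}(g*g)(x)$ is non-decreasing, and so $Tg\in\KK_\kappa$.

We claim that $L_\theta(Tg)\le2L_\theta(g)^2$. The function $g$ is a mixture of indicators $\1_{[0,s)}$, and the supremum is subadditive. So it suffices to show that taking the least non-increasing majorant of $\1_{[0,s)}*\1_{[0,t)}$, where $s\le t$, at most doubles $L_\theta$. This operation changes the convolution only on $[0,s]$, where it replaces $x$ by $s$. Since $\int_0^se^{\theta x}s\,dx\le2\int_0^se^{\theta x}x\,dx$, the claim follows.

Now let $g^{(0)}=w$ and $g^{(j+1)}=w+\eta^{-1/2}Tg^{(j)}$. This sequence increases and lies in $\KK_\kappa$. By induction, $L_\theta(g^{(j)})\le\eta+8\eta^{3/2}\le2\eta$, and hence $g^{(j)}(0)\le2\kappa\eta$. By monotone convergence, the limit has all the stated properties.
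\end{proof}

\begin{lemma}\label{glue}
Let $1\ge\kappa_1>\theta_1>\kappa_2>\theta_2>\cdots\to0$. Let $w_m\in\KK_{\kappa_m}$ and $\eta_m=L_{\theta_m}(w_m)$, and suppose that $\sum_m\eta_m\le1/64$. Let $g_m$ be obtained from $w_m$ by Lemma \ref{block}. Then $g=\sum_mg_m$ is the tail of a distribution $G\in\SS^*$, and $\mu_G\le2\sum_m\eta_m$.
\end{lemma}

\begin{proof}
We have $g(0)\le\sum_m2\kappa_m\eta_m\le1$ and $L_0(g)\le2\sum_m\eta_m$. The function $g$ is continuous and non-increasing, so it is the tail of a distribution $G$.

By monotonicity, $g_l(x)=O(e^{-\theta_lx})$. On the other hand $g_{l+1}(x)\ge g_{l+1}(0)e^{-\kappa_{l+1}x}$. Thus $g_l(x)=o(g(x))$ for each fixed $l$.

Since $g_m(x-t)\le e^{\kappa_mt}g_m(x)$, we have $g_m*g_l\le L_{\kappa_m}(g_l)g_m$. Therefore
\[g*g\le\sum_m\beta_mg_m,\qquad\text{where }\beta_m=\eta_m^{1/2}+2\sum_{l<m}L_{\kappa_m}(g_l).\]
For $l<m$ we have $L_{\kappa_m}(g_l)\le L_{\theta_l}(g_l)\le2\eta_l$. So $\beta_m\to2\mu_G$ by dominated convergence. As each fixed $g_l$ is negligible, $\limsup(g*g)(x)/g(x)\le2\mu_G$. The matching lower bound follows from $(g*g)(x)\ge2g(x)\int_0^{x/2}g(t)\,dt$.
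\end{proof}

The next lemma links the product moments to tail probabilities.

\begin{lemma}\label{test}
Let $f$ be bounded, $\epsilon>0$, $b\ge0$ and $n_m\ge1$. Let $0<\theta_m\to0$, and let $\phi_m$ be bounded functions with $\|\phi_m\|\to0$. Then there are $F\in\SS^*$ with $\mu_F\le\|f\|+2\epsilon$, and $C<\infty$, such that for infinitely many $m$
\begin{equation}\label{key}
e^{-\theta_mbn_m}\Pi_{n_m}(\theta_m(f+\phi_m))\le1+C\sup_{x\ge0}\frac{\P(S_{n_m}>x+bn_m)}{J_F(x)}.
\end{equation}
\end{lemma}

\begin{proof}
Put $y_m=\theta_m^{-1}\log(1+\theta_m\phi_m)$ and $z_m(x)=|\{u:y_m(u)>x\}|$. Then $L_{\theta_m}(z_m)=\|\phi_m\|$. Put $\zeta_m=\|\phi_m\|+1/m$ and $\kappa_m=2\theta_m+\zeta_m^{1/2}$, and define
\[w_m(x)=\frac{\zeta_m}\epsilon e^{-\kappa_mx}+\kappa_m\int_0^xe^{-\kappa_m(x-t)}z_m(t+\epsilon)\,dt.\]
The function $z_m$ is non-increasing and $z_m(\epsilon)\le\zeta_m/\epsilon$. So $w_m(x)\ge z_m(x+\epsilon)$. Then $w_m'=\kappa_m(z_m(\cdot+\epsilon)-w_m)\le0$ almost everywhere, and hence $w_m\in\KK_{\kappa_m}$. Moreover
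\[\eta_m:=L_{\theta_m}(w_m)\le\frac{\zeta_m/\epsilon+\kappa_m\zeta_m}{\kappa_m-\theta_m}\le\frac{\zeta_m^{1/2}}\epsilon+2\zeta_m\to0.\]

Let $t_m=n_m\sup(f+y_m)$. Pass to a subsequence, and relabel, so that Lemma \ref{glue} applies and
\[2\sum_m\eta_m\le\epsilon,\qquad\sum_{l>m}\eta_l\le e^{-\theta_mt_m}\quad\text{for all }m.\]
Let $G$ be the resulting distribution. Since $\oo G(x)>z_m(x+\epsilon)$, we have $\epsilon+q_G\ge y_m$ for every $m$.

Let $F$ be the distribution of $(f+\epsilon+q_G)(U_1)$, so that $q_F=f+\epsilon+q_G$ almost everywhere. As $f$ is bounded, $\oo F\sim\oo G$. So $F\in\SS^*$, and $J_F\le C_1J_G$ on $[0,\infty)$ for some $C_1$. Also $\mu_F\le\|f\|+2\epsilon$.

The variable $Z=\sum_{i\le n_m}(f+y_m)(U_i)-bn_m$ satisfies $Z\le t_m$ and $Z\le S_{n_m}-bn_m$ almost surely. The left side of \eqref{key} is at most
\[\E e^{\theta_mZ}\le1+\theta_m\int_0^{t_m}e^{\theta_mx}\,\P(S_{n_m}>x+bn_m)\,dx.\]
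Finally,
\[\theta_m\int_0^{t_m}e^{\theta_mx}J_G(x)\,dx\le\sum_{l\le m}L_{\theta_l}(g_l)+e^{\theta_mt_m}\sum_{l>m}L_0(g_l)\le3.\]
So \eqref{key} holds with $C=3C_1$.
\end{proof}

In the next three proofs we may take the functions that violate a condition to be bounded, by monotone convergence. We also use that $J_F$ is positive and non-increasing, and that $\oo F=o(J_F)$ for $F\in\SS^*$. In particular, an $O(J_F)$ or $O(\oo F)$ bound on a probability gives a bound by a multiple of $J_F$ on all of $[0,\infty)$.

\begin{proof}[Proof of Theorem \ref{T1}, (iii)$\Rightarrow$(i)]
Suppose that (C1) fails. By Remark \ref{equiv} there are $\chi_m$ with $\|\chi_m\|\le1$ and $\Pi_n(\chi_m)\ge m^{2n+1}$. Apply Lemma \ref{test} with $f=0$, $b=0$, $n_m=n$, $\theta_m=1/m$ and $\phi_m=\chi_m/m$. The left side of \eqref{key} is at least $m$. So $\P(S_n>x)/J_F(x)$ is unbounded, and (iii) fails.
\end{proof}

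\begin{proof}[Proof of Theorem \ref{T2}, (iv)$\Rightarrow$(i)]
Suppose that (C2) fails for some $\epsilon$. Then there are $n_m$ and $\chi_m$ with $\|\chi_m\|\le m^{-2}$ and $\Pi_{n_m}(\chi_m)\ge me^{\epsilon n_m}$. Apply Lemma \ref{test} with $f=0$, $b=0$, $\theta_m=1/m$ and $\phi_m=m\chi_m$. Let $\P(\tau=n)$ be proportional to $e^{-\epsilon n}$. If (iv) held, then $\P(S_n>x)\le C'e^{\epsilon n}J_F(x)$ for all $n\ge1$ and $x\ge0$. This contradicts \eqref{key} for large $m$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}, (iii)$\Rightarrow$(i)]
Suppose that (C3) fails for some $f$ and $b>\|f\|$. Then there are $n_m$, $\theta_m\le1/m$ and $\phi_m$ with $\|\phi_m\|\le1/m$ for which the left side of \eqref{key} is at least $m$. Lemma \ref{test} with $2\epsilon<b-\|f\|$ gives $F\in\SS^*$ with $\mu_F<b$. Since $\P(S_{n_m}>x+bn_m)\le\P(W_b>x)$, the ratio $\P(W_b>x)/J_F(x)$ is unbounded.
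\end{proof}

\begin{proof}[Proof of Theorem \ref{T4}, necessity]
Condition (C3) holds by Theorem \ref{T3}. Lemma \ref{cons}(b) with $f=\1_{(0,u)}$ then gives $\limsup_n\sup_vr_n(u,v)\le u$. So if (C4) fails, there are $0<\alpha\le u<1$ and sequences $n_m\to\infty$ and $v_m$ such that
\[n_mv_m\to0,\qquad r_{n_m}(u,v_m)\le u-\alpha.\]
Let $D$ be as in Lemma \ref{cons}(c). Fix $\epsilon>0$ with $(3+2D)\epsilon<\alpha^2/32$. We write $n,v$ for $n_m,v_m$, and put $x=v^{-1/4}$ and $\ell=x+n$. All limits are as $m\to\infty$.

\emph{Step 1: a tail with plateaus.} Let $\theta_m=1/\ell$, $\kappa_m=2n^{-1/2}$ and
\[w_m(t)=v\min(1,e^{-\kappa_m(t-\ell)}).\]
Then $\eta_m=L_{\theta_m}(w_m)\le5v\ell=5(v^{3/4}+nv)$. So $\eta_m\to0$ and $\eta_m^{3/2}=o(nv)$. Pass to a subsequence to which Lemma \ref{glue} applies and for which
\[2\sum_m\eta_m\le\epsilon,\qquad\sum_{l>m}\eta_l\le v,\qquad e^{-\theta_{m-1}x}\le v.\]
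The resulting $G\in\SS^*$ has $\mu_G\le\epsilon$ and $\oo G\ge v$ on $[0,\ell]$. Also
\[nv\le J_G(x)\le v(n+1/\kappa_m)+8\eta_m^{3/2}+2\sum_{l>m}\eta_l+2e^{-\theta_{m-1}x}\sum_{l<m}\eta_l\sim nv.\]
Let $F$ be the distribution of $\1(U_1<u)+q_G(U_1)$. Then $\oo F\ge\oo G$, $\oo F\sim\oo G$ and $F\in\SS^*$. Consequently
\begin{equation}\label{plat}
J_F(x)\sim nv,\qquad J_F(\ell)=o(nv),\qquad\int_x^\infty(\oo F(t)-v)^+dt=o(nv).
\end{equation}
Take $c=\mu_F+1$. We shall contradict the relation $\P(W_c>x)\sim nv$.

\emph{Step 2: locating the jump.} Put $a=1-\epsilon$ and $N=\lfloor(1+3\epsilon)n\rfloor$. By \eqref{SBJ}, outside an event of probability $o(nv)$, the event $\{W_c>x\}$ requires indices $i\le k$ with
\[S_k>x+ck,\qquad X_i>x+ak.\]
We discard two more events, each of probability $o(nv)$ by \eqref{plat}.

The first is that $X_i>\max(x+ai,\ell+\epsilon n)$ for some $i$. For large $m$ we have $aN\ge n$, so its probability is at most
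\[N\oo F(\ell+\epsilon n)+\sum_{i>N}\oo F(x+ai)\le\Big(\frac N{\epsilon n}+\frac1a\Big)J_F(\ell).\]
The second is that $X_i>x+ai$ and $U_i\ge v$ for some $i$. Its probability is at most
\[\sum_i(\oo F(x+ai)-v)^+\le\frac1a\int_x^\infty(\oo F(t)-v)^+dt.\]

Outside these events, the indices above satisfy $U_i<v$ and $x+ak<X_i\le x+(1+\epsilon)n$. In particular $k\le N$. Hence
\begin{equation}\label{loc}
\P(W_c>x)\le v\sum_{i\le N}\P\big(S_N-X_i>ci-(1+\epsilon)n\mid U_i<v\big)+o(nv).
\end{equation}

\emph{Step 3: the deficit before the jump.} Let $(1-\alpha/8)n\le i\le n$. Since $c\ge1+u$, the threshold in \eqref{loc} is at least $(u-\alpha/2)n$. By stationarity and Lemma \ref{cons}(c),
\[\E(S_N-X_i\mid U_i<v)\le nr_n(u,v)+(N-i)+DN\mu_G\le(u-3\alpha/4)n.\]
By Markov's inequality, the $i$th conditional probability in \eqref{loc} is at most $1-\alpha/4$. There are at least $\alpha n/8$ such indices $i$. Therefore
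\[\P(W_c>x)\le(1+3\epsilon-\alpha^2/32+o(1))\,nv.\]
Since $3\epsilon<\alpha^2/32$, this is the required contradiction.
\end{proof}

\section{Examples of Dependence Structures}

\subsection{Example 1}
Consider a widely upper orthant dependent sequence, that is, one with $M_n<\infty$ for all $n$. Then \eqref{I} holds for every $F\in\SS$. If $\log M_n=o(n)$, then \eqref{PiM} gives (C2), and hence Kesten's bound and \eqref{II}. If $M_n$ is bounded, then \eqref{PiM} gives (C3).

By Remark \ref{rep}, the last case includes all negatively associated, negatively orthant dependent and extended negatively dependent sequences. For all of these, and for every $F\in\SS_I$, the ruin probability $\P(W_c>x)$ is asymptotically no larger than for independent claims.

\subsection{Example 2}
Suppose that, for all $i_1<\cdots<i_k$,
\[\P(U_{i_1}<u_1,\ldots,U_{i_k}<u_k)\le Mu_1\cdots u_k\prod_{j=1}^{k-1}\omega(i_{j+1}-i_j),\]
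where the $\omega(d)$ are finite and $\limsup n^{-1}\sum_{d\le n}\omega(d)\le1$. Expand the product in $\Pi_n$, and use $e^{-\theta bn}\le e^{-\theta bi_k}$. This gives
\[e^{-\theta bn}\Pi_n(\theta\chi)\le1+\frac{M\|\chi\|}b\sum_{k\ge0}\Big(\|\chi\|\,\theta\sum_{d\ge1}\omega(d)e^{-\theta bd}\Big)^k.\]
By Abel summation, $\limsup_{\theta\to0}\theta\sum_d\omega(d)e^{-\theta bd}\le1/b$. So the right side is bounded for small $\theta$, uniformly in $\|\chi\|\le\|f\|+\delta<b$. Thus (C3) holds.

In particular, let $(U_i)$ be stationary and $\psi$-mixing with $\psi(1)<\infty$. This means that
\[|\P(A\cap B)-\P(A)\P(B)|\le\psi(d)\P(A)\P(B)\]
for $A\in\sigma(U_i,i\le0)$ and $B\in\sigma(U_i,i\ge d)$, where $\psi(d)\to0$. We may take $\omega=1+\psi$, and (C4) is immediate. So \eqref{I}--\eqref{III} hold for all admissible $F$, however slowly $\psi(d)$ tends to zero.

\subsection{Example 3}
Let $(U_i)$ have a Gaussian copula. If a pair has correlation $\varrho>0$, then $\P(U_i<u,U_j<u)=u^{2/(1+\varrho)+o(1)}$ as $u\to0$, and (C1) fails. If no correlation is positive, then $M_n=1$ by Slepian's inequality \cite{Sl}. So \eqref{I} holds for all $F\in\SS$ if and only if no correlation is positive.

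Now let the sequence be stationary, with correlations $\varrho_d\le0$. The probability $\P(U_{n-d}<u\mid U_n<v)$ equals $u$ if $\varrho_d=0$. If $\varrho_d<0$, it is at most $u$ and tends to zero as $v\to0$. So (C4) holds if and only if $\{d:\varrho_d\ne0\}$ has density zero.

For instance, take $\varrho_d=-4^{-d}$, which has a positive spectral density. Then \eqref{I}, \eqref{II} and the upper bound in \eqref{III} always hold, but \eqref{III} fails for some $F\in\SS^*$ and $c>\mu$. The reason is that a very large claim is preceded by a run of unusually small ones.

\subsection{Example 4}
Let $U_1,\ldots,U_{n-1}$ be independent, and let $U_n$ be their sum modulo one. Any $n-1$ of these $n$ variables are independent. However, for $u<1/n$,
\[\P(U_1<u,\ldots,U_{n-1}<u,U_n<nu)=u^{n-1},\]
so $M_n=\infty$. Thus no assumption that is satisfied by independent variables, and involves only the lower-dimensional margins, can guarantee \eqref{I} on all of $\SS$.

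\subsection{Example 5}
Let the $U_i$ be conditionally i.i.d.\ given a $\sigma$-algebra $\GG$, with $\P(U_i<u\mid\GG)\le Ku$. This corresponds to the setting of \cite{FR} with a constant bounding function. Then $\Pi_n(\phi)\le(1+K\|\phi\|)^n$, so (C2) holds. If $\P(U_1<u\mid\GG)$ is non-degenerate for some $u$, then the conclusion of Lemma \ref{cons}(b) fails for $f=\1_{(0,u)}$. So (C3) is strictly stronger than (C2).

\section{Real-valued Random Variables}

For $F$ on the whole line, define $q_F$ by taking the infimum over all real $x$. Call $F$ subexponential if the distribution of $X_1^+$ is. We now need to prevent a big jump from being cancelled by a large negative summand. The following is a distribution-free form of condition (D4) of \cite{FR}.
\begin{enumerate}
\item[(C5)] For all distinct $i,j\le n$, $\ \lim_{u\uparrow1}\limsup_{v\downarrow0}\P(U_j>u\mid U_i<v)=0$.
\end{enumerate}

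\begin{proposition}
Let $n\ge2$. Relation \eqref{I} holds for every subexponential $F$ on the real line if and only if (C1) and (C5) hold.
\end{proposition}

\begin{proof}
Write $S_n^+=\sum_{i\le n}X_i^+$. Assume (C1) and (C5). The upper bound follows from Theorem \ref{T1} applied to $S_n^+$. For the lower bound, each of the events
\[\{X_i>x+nh,\ X_j\ge-h\text{ for all }j\ne i\},\qquad i\le n,\]
implies $S_n>x$. Their pairwise intersections have probability $O(\oo F(x)^2)$ by (C1). By (C5), for any $\epsilon>0$ we can fix $h$ so that each has probability at least $(1-\epsilon)\oo F(x)$ for all large $x$. Bonferroni's inequality gives the lower bound.

Conversely, (C1) is necessary by Theorem \ref{T1}. Suppose that it holds and (C5) fails. Then $\P(U_j>u_m\mid U_i<v_m)\ge\alpha>0$ for some $i\ne j$ and some sequences $1/2<u_m\uparrow1$ and $1/2>v_m\downarrow0$. Let $\oo F(x)=1/(2+x)$ for $x\ge0$, and define $x_m$ by $\oo F(x_m)=v_m$. Choose the left tail of $F$ so that $q_F(u)\le-mx_m$ for $u>u_m$.

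On the event $\{U_i<v_m,\ U_j>u_m,\ S_n^+\le mx_m\}$ we have $S_n\le0$ and $S_n^+>x_m$. Theorem \ref{T1} gives $\P(S_n^+>x_m)\sim nv_m$ and $\P(S_n^+>mx_m)=o(v_m)$. Hence $\P(S_n>x_m)\le(n-\alpha+o(1))v_m$, and \eqref{I} fails.
\end{proof}

The upper bound for the supremum needs no extra condition. Assume (C3), and let $F$ have mean $-a<0$ and subexponential integrated tail. Apply Theorem \ref{T3} to $(X_i+R)^+$ with $c=R$, and let $R\to\infty$. This gives
\[\limsup_{x\to\infty}\frac{\P(\sup_nS_n>x)}{J_F(x)}\le\frac1a.\]

\section{Notations and Definitions}

\subsection{Notation}
We write $\oo F(x)=F((x,\infty))$, and $F^{*k}$ for the $k$-fold convolution of $F$, with $F^{*0}$ the unit mass at zero. The Lebesgue measure of a set $A$ is $|A|$, and $\1$ denotes an indicator. Limits are as $x\to\infty$ unless stated otherwise, and $g\sim h$ means that $g/h\to1$.

\subsection{Definitions and Basic Properties}
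Let $F$ be a distribution on $[0,\infty)$ with unbounded support. Then
\begin{itemize}
\item $F\in\SS$ if $\oo{F^{*2}}(x)\sim2\oo F(x)$;
\item $F\in\SS_I$ if $\mu_F<\infty$ and $\min(1,J_F)$ is the tail of a distribution in $\SS$;
\item $F\in\SS^*$ if $\mu_F<\infty$ and $\int_0^x\oo F(x-t)\oo F(t)\,dt\sim2\mu_F\oo F(x)$.
\end{itemize}
We use the following classical results. The first three can be found in \cite{FKZ}.

\begin{enumerate}
\item[(F1)] If $F\in\SS$, then $\oo F(x+t)\sim\oo F(x)$ for each $t$, and $\oo{F^{*k}}(x)\sim k\oo F(x)$. Any distribution whose tail is equivalent to a positive multiple of $\oo F$ is in $\SS$. For every $\epsilon>0$ there is $V$ such that, for all $x,t\ge0$ and $k\ge1$,
\[\oo F(x-t)\le Ve^{\epsilon t}\oo F(x),\qquad\oo{F^{*k}}(x)\le Ve^{\epsilon k}\oo F(x).\]
The second inequality is Kesten's bound.
\item[(F2)] The class $\SS^*$ is closed under tail equivalence, and $\SS^*\subset\SS\cap\SS_I$ \cite{Kl}. If $F\in\SS_I$, then $\oo F(x)=o(J_F(x))$.
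\item[(F3)] For i.i.d.\ summands with distribution $F\in\SS_I$, and $c>\mu_F$, relation \eqref{III} holds \cite{Pa,Ve,EV}.
\item[(F4)] Let $R_n$ be a random walk with i.i.d.\ increments of negative mean, with $R_0=0$. Then $\sup_{n\ge0}R_n$ has a compound Poisson distribution, whose L\'evy measure is the restriction of $\sum_{n\ge1}n^{-1}\P(R_n\in\cdot)$ to $(0,\infty)$ \cite{Sp}.
\end{enumerate}

\end{document}
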